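\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\newcommand{\re}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dg}{\nabla_g}
\newcommand{\Dg}{\Delta_g}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Vol}{Vol}

\title[Optimal Hessian estimates]{Optimal Hessian estimates for Lagrangian mean curvature type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the necessary and sufficient condition on a supercritical Lagrangian phase $\Theta(x,u,Du)$ for interior Hessian estimates. It is the convexity of $\cot(n\pi/2-\Theta)$, and not of $\Theta$, in the gradient variable. In particular, estimates previously stated for translators fail. Under this condition we bound $\log|D^2u|$ by the square of the oscillation of $u$, and by its first power if $\Theta$ does not depend on $u$. Both powers are optimal. At the critical phase we prove the corresponding bounds in terms of the gradient up to a logarithmic factor, and we remove that factor for the special Lagrangian equation in dimension three.
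\end{abstract}

\maketitle

\section{Introduction}

A \textit{Lagrangian mean curvature flow} moves a Lagrangian submanifold of $\mathbb C^n$ with normal velocity equal to its mean curvature $\vec H$. For a gradient graph $X=(x,Du(x))$ with induced metric $g$ one has $\vec H=J\dg\Theta$ \cite{HL}, where the phase $\Theta$ is the sum of the arctangents of the eigenvalues $\lambda_i$ of $D^2u$. Singularities of the flow are modelled on self-similar solutions. The potentials of \textit{shrinkers} and \textit{expanders}, of \textit{translators}, and of \textit{rotators} solve, respectively,
\begin{align}
\textstyle\sum_i\arctan\lambda_i&=s_1+s_2(x\cdot Du-2u),\label{s}\\
\textstyle\sum_i\arctan\lambda_i&=t_1+t_2\cdot x+t_3\cdot Du,\label{tran}\\
\textstyle\sum_i\arctan\lambda_i&=r_1+\tfrac{r_2}{2}(|x|^2+|Du|^2);\label{rot}
\end{align}
see \cite{BW}. The case $s_2=0$ of \eqref{s} is the special Lagrangian equation. All three are \textit{Lagrangian mean curvature type equations}
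\begin{equation}\label{slag}
\sum_{i=1}^n\arctan\lambda_i=\Theta(x,u,Du).
\end{equation}

\noindent\textbf{Notations.}
\begin{itemize}
\item[I.] $B_R(x)$ is a Euclidean ball, $B_R=B_R(0)$, and $\osc$ is the oscillation.
\item[II.] We put $\psi=n\frac\pi2-\Theta$. The phase is \textit{critical} if $\psi=\pi$ and \textit{supercritical} if $\psi<\pi$. Negative phases are handled by passing to $-u$.
\item[III.] $\Theta(x,z,p)$ is of class $C^2$. The following conditions are imposed only at the points $(x,u(x),Du(x))$:
\begin{gather}
|\Theta_x|,\ |\Theta_p|,\ |\Theta_{xp}|\le\nu_1,\qquad |\Theta_z|,\ |\Theta_{zp}|\le\nu_2,\label{struct}\\
\Theta_{pp}+2\cot\psi\;\Theta_p\otimes\Theta_p\ge0.\label{A}
\end{gather}
For $\psi<\pi$, condition \eqref{A} says that the Hessian of $\cot\psi$ in $p$ is nonnegative. For $\psi=\pi$ it means $\Theta_p=0$ and $\Theta_{pp}\ge0$.
\end{itemize}

Bhattacharya--Wall \cite[Theorems 1.1 and 1.2]{BW} state the bound $\log|D^2u(0)|\le C(1+\osc u)^{4n-2}$ for supercritical solutions of \eqref{s}--\eqref{rot}, and of \eqref{slag} when $\Theta$ is convex in $p$. We determine when such a bound holds, and we find the optimal exponent.

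\begin{theorem}\label{main0}
Let $n\ge2$, and let $u$ be a smooth solution of \eqref{s} on $B_R\subset\re^n$ with $\Theta\ge(n-2)\frac\pi2+\delta$. Then, for all $s_1$ and $s_2$,
\[
|D^2u(0)|\le\exp\big[C(n,\delta)\big(1+\osc_{B_R}u/R^2\big)\big].
\]
\end{theorem}

\begin{theorem}\label{main1}
Let $n\ge2$, and let $u$ be a smooth solution of \eqref{slag} on $B_1\subset\re^n$ with $\Theta\ge(n-2)\frac\pi2+\delta$. Assume \eqref{struct} and \eqref{A}. If $n=2$, assume also that $\Theta_{pp}\ge0$ wherever $\Theta>\pi-\delta$. Then, with $M=1+\osc_{B_1}u$,
\[
|D^2u(0)|\le\exp\big[C(n,\delta)\big((1+\nu_1)M+\nu_2M^2\big)\big].
\]
\end{theorem}

No bound on $\Theta_{xx}$, $\Theta_{xz}$ or $\Theta_{zz}$ is needed. The next result includes the critical phase.

\begin{theorem}\label{main2}
Let $n\ge3$, and let $u$ be a smooth solution of \eqref{slag} on $B_1\subset\re^n$ with $\Theta\ge(n-2)\frac\pi2$.
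\begin{enumerate}
\item Assume \eqref{struct} and \eqref{A}. Put $L=\|Du\|_{L^\infty(B_1)}$ and $K=(3+L)(1+\nu_1+\nu_2L)$. Then
\[
|D^2u(0)|\le\exp\big[C(n)K(\log K)^{2n+5}\big].
\]
\item If $n=3$ and $\Theta\equiv\frac\pi2$, so that $\sigma_2(D^2u)=1$, then
\[
|D^2u(0)|\le\exp\big[C(1+\osc_{B_1}u)\big].
\]
\end{enumerate}
\end{theorem}

Condition \eqref{A} cannot be weakened.

\begin{theorem}\label{main3}
Let $n\ge2$, and let $\Theta$ be real analytic near $(x_0,z_0,p_0)$. Suppose that at this point $0<\psi<\pi$ and \eqref{A} fails. Then there are $R>0$ and analytic solutions $u_\ep$ of \eqref{slag} on $B_R(x_0)$, for all small $\ep>0$, with $|D^2u_\ep(x_0)|\ge1/\ep$. The points $(x,u_\ep,Du_\ep)$ can be kept in any given neighborhood of $(x_0,z_0,p_0)$.
\end{theorem}

\begin{remark}\label{correction}
When $\Theta\ge(n-1)\frac\pi2$, condition \eqref{A} is weaker than convexity of $\Theta$ in $p$. When $(n-2)\frac\pi2<\Theta<(n-1)\frac\pi2$, it is stronger. In the latter range it fails for \eqref{tran} if $t_3\ne0$, for \eqref{rot} if $r_2\neq0$ and $|p|$ is large, and for \eqref{s} if $s_2x\ne0$. For instance, there is no interior Hessian estimate for
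\[
\arctan\lambda_1+\arctan\lambda_2=\tfrac\pi4+u_1
\]
even when $u$ and $Du$ are small.

Consequently \cite[Theorem 1.2]{BW}, the translator and rotator cases of \cite[Theorem 1.1]{BW}, and their critical-phase versions in \cite{BSWY} do not hold as stated in the arXiv versions. In Step 2.1 of \cite[Lemma 3.1]{BW}, the mean curvature component $\sqrt{g^{11}}\pd_1\Theta$ is entered as $g^{11}\pd_1\Theta$. This loses a term of size $\lambda_1\lambda_n\Theta_{p_1}^2$, which is negative when $\lambda_n<0$. For shrinkers and expanders the estimate survives at the origin, by Theorem \ref{main0}, but not on balls with other centers.
\end{remark}

\begin{remark}
The exponents $1$ and $2$ above are optimal; see Proposition \ref{sharp}. We do not know whether the logarithm in Theorem \ref{main2}(1) can be removed in general, and we do not treat the critical phase for $n=2$.
\end{remark}

For constant phase, Warren--Yuan obtained a bound exponential in the first power of $\|Du\|_\infty$ for $n=2$ \cite{WY2}, and in the third power for $\sigma_2=1$, $n=3$ \cite{WY3}. Wang--Yuan \cite{WaY} treated all $n\ge3$, with power $2n-2$, and $2n-4$ at the critical phase. Mooney--Shankar \cite{MS} reached the first power for certain semiconvex solutions with $\Theta<\frac\pi2$, for which only one eigenvalue can be large. They showed that it is optimal and asked what happens at the critical phase. To our knowledge, Theorems \ref{main0} and \ref{main2} are the first to reach this power for $n\ge3$ throughout the supercritical range, and at the critical phase (up to the logarithm if $n\ge4$).

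For $\Theta=\Theta(x)$, Hessian estimates are due to Bhattacharya \cite{B} for $C^{1,1}$ phases. For Lipschitz phases they are due to Zhou \cite{Z} in the supercritical range and to Ding \cite{D} at the critical value. Chen--Zhou--Zhu \cite{CZZ} proved the accompanying gradient estimate. Our theorems give explicit and essentially optimal Hessian bounds for Lipschitz phases. For \eqref{slag}, the role of convexity in $p$ for convex solutions was found by Bhattacharya--Shankar \cite{BS}. The power stated in \cite{BSWY} at the critical phase is $2n+3$. For $n=2$, \eqref{slag} reads $\det(D^2u-\cot\psi\,I)=\csc^2\psi$, and \eqref{A} is the weak Ma--Trudinger--Wang condition \cite{MTW}. Related counterexamples for a curvature equation are in \cite{QT}.

Our proofs rest on a Jacobi inequality in the tradition of \cite{WY3,WaY}. As in \cite{Z}, second derivatives of the phase are kept in divergence form. Our version holds at the critical phase and under the borderline condition \eqref{A}. For supercritical phases we then use a Harnack chain on the rotated graph, an idea from \cite{MS} (see also \cite{D}). The new point is that the chain can follow a curve whose length is linear in $\|Du\|_\infty$, however many eigenvalues are large. At the critical phase there is no rotation. We replace the chain by a weighted form of the integration by parts in \cite{WaY}, together with the fact that $\log\lambda_1$ essentially takes few values on each unit ball of the graph.

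\section{Preliminaries}

We order $\lambda_1\ge\dots\ge\lambda_n$ and put $\phi_i=\arccot\lambda_i\in(0,\pi)$, so that $\sum\phi_i=\psi$. We write $g=I+(D^2u)^2$ and $dv_g=Vdx$. Pointwise computations are made in coordinates that diagonalize $D^2u$ at the point. We may and do assume $\delta\le\pi/4$. The symbols $\pd_k\Theta$ and $\pd_{kk}\Theta$ denote total derivatives. Define
\[
E=\Theta_x+\Theta_zDu,\qquad P=\Theta_p,\qquad \Xi_{kl}=\Theta_{p_kx_l}+\Theta_{p_kz}u_l .
\]
Differentiating \eqref{slag} gives
\begin{gather}
\sum_ig^{ii}u_{iik}=\pd_k\Theta=E_k+\lambda_kP_k,\label{d1}\\
\sum_ig^{ii}u_{iikk}=\pd_{kk}\Theta+\sum_{i,j}g^{ii}g^{jj}(\lambda_i+\lambda_j)u_{ijk}^2,\label{d2}\\
\pd_{kk}\Theta=\pd_kE_k+\lambda_k\Xi_{kk}+\lambda_k^2\Theta_{p_kp_k}+P\cdot Du_{kk}.\label{d3}
\end{gather}
Since $\Dg X=J\dg\Theta$, we also have
\begin{equation}\label{lap}
\Dg=\sum_kg^{kk}\big(\pd_{kk}-\lambda_k(\pd_k\Theta)\pd_k\big),\qquad |\vec H|=|\dg\Theta|\le|E|+|P|.
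\end{equation}
The $k$-th elementary symmetric function is $\sigma_k$, and $(\lambda|i)$ is $\lambda$ with $\lambda_i$ deleted.

\begin{lemma}\label{eig}
Let $\psi\le\pi$.
\begin{enumerate}
\item $\lambda_{n-1}>0$, $\lambda_{n-1}\ge|\lambda_n|$, $\lambda_1+(n-1)\lambda_n\ge0$, and $\sigma_k\ge0$ for $k\le n-1$.
\item For $1\le k\le n-2$ we have $\sigma_k(\lambda|i)\ge0$ and $\sigma_k\ge\lambda_1\cdots\lambda_k$.
\item If $\psi\le\pi-\delta$, then $\lambda_n\ge-\cot\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is proved in \cite[Section 2]{WaY}. Deleting an eigenvalue decreases $\psi$, so (1) in dimension $n-1$ gives $\sigma_k(\lambda|i)\ge0$. Hence $\sigma_k\ge\lambda_1\sigma_{k-1}(\lambda|1)$, and (2) follows by induction. Part (3) follows from $\phi_n\le\psi$.
\end{proof}

The next lemma is an infinitesimal form of the known concavity of $\cot\psi$ as a function of $\lambda$; compare \cite{Y,Ch}.

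\begin{lemma}\label{cot}
If $\alpha_i>0$ and $\sum\alpha_i<\pi$, then $\sum\tau_i^2\cot\alpha_i\ge(\sum\tau_i)^2\cot(\sum\alpha_i)$ for all real $\tau_i$.
\end{lemma}

\begin{proof}
By induction it suffices to treat two terms. The difference of the two sides, multiplied by $\sin(\alpha_1+\alpha_2)$, is
\[
\frac{\sin\alpha_2}{\sin\alpha_1}\tau_1^2+\frac{\sin\alpha_1}{\sin\alpha_2}\tau_2^2-2\cos(\alpha_1+\alpha_2)\tau_1\tau_2\ge0.\qedhere
\]
\end{proof}

\section{Jacobi inequality}

\begin{lemma}\label{Jac}
Let $u$ be a smooth solution of \eqref{slag} satisfying \eqref{A} and $|E|,|P|,|\Xi|\le1$. Suppose that $n\ge3$ and $\psi\le\pi$, or that $n=2$ and the phase is as in Theorem \ref{main1}. Then there are a $C^2$ function $b>0$ and a $C^1$ vector field $F$ such that $|b-4\log(2+\lambda_1)|\le C$, $|F|_g\le C$, and
\begin{equation}\label{JI}
\Dg b\ge c|\dg b|^2+\dv_gF-C.
\end{equation}
The constants $c,C>0$ depend only on $n$, and on $\delta$ if $n=2$. If $\Theta$ is constant, then $\Dg b\ge c|\dg b|^2$.
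\end{lemma}

\begin{proof}
Until the last step we work at a point where $\lambda_1\ge\lambda_*$, a large constant with the same dependence as $C$. Then $\lambda_1+2\lambda_n\ge0$, by Lemma \ref{eig}(1) if $n\ge3$ and by Lemma \ref{eig}(3) if $n=2$.

\smallskip\noindent\textit{Step 1.} Let $N=\sum_i(\lambda_i)_+^4$, so that $\lambda_1^4\le N\le n\lambda_1^4$. This is a $C^2$ function of $D^2u$ \cite{LS}. Put $N^{ij}=\pd N/\pd u_{ij}$ and
\[
f_i=4(\lambda_i)_+^3,\qquad f_{ij}=\frac{f_i-f_j}{\lambda_i-\lambda_j}\ge0,
\]
with $f_{ij}=12(\lambda_i)_+^2$ when $\lambda_i=\lambda_j$. Then $N^{ij}=f_i\delta_{ij}$ and $\pd_kN^{ij}=f_{ij}u_{ijk}$. By \eqref{d1}--\eqref{lap},
\begin{align*}
\Dg N={}&N^{ij}\pd_jE_i+\sum_k\Big(f_k\lambda_k\Xi_{kk}+g^{kk}(P_k-\lambda_kE_k)\pd_kN+f_k\lambda_k^2\Theta_{p_kp_k}\Big)\\
&+\sum_{i,j,k}\big(f_kg^{ii}g^{jj}(\lambda_i+\lambda_j)+g^{kk}f_{ij}\big)u_{ijk}^2 .
\end{align*}
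Terms with three distinct indices are nonnegative, and we discard them. For fixed $k$ set
\[
\tau_i=g^{ii}u_{iik},\qquad \omega_i=2(\lambda_i)_+\sqrt{g^{kk}}\,u_{iik}.
\]
Collecting the terms that contain $u_{iik}^2$, we get
\begin{equation}\label{DN}
\Dg N\ge N^{ij}\pd_jE_i-CN-C|\dg N|+\sum_kQ_k,
\end{equation}
where
\[
Q_k=f_k\lambda_k^2\Theta_{p_kp_k}+3\sum_i\omega_i^2+2f_k\sum_i\lambda_i\tau_i^2+2\sum_{i\ne k}\big(f_ig^{kk}(\lambda_i+\lambda_k)+f_{ik}\big)g_{ii}\tau_i^2 .
\]

\smallskip\noindent\textit{Step 2.} We find numbers $\gamma_i\ge0$, for the indices with $\lambda_i>0$, such that
\begin{equation}\label{Qk}
Q_k\ge\sum_{\lambda_i>0}(3+\gamma_i)\omega_i^2+\frac{f_k}{31\lambda_1}\sum_{i\ne k}g_{ii}\tau_i^2-CN .
\end{equation}

\noindent\textit{Step 2.1.} Let $\lambda_k\le0$. Then $k=n$, $f_k=0$, and $f_{ik}=f_i/(\lambda_i-\lambda_k)$ for $i<n$. A direct computation gives $Q_k=\sum_{i<n}(3+\gamma_i)\omega_i^2$ with
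\[
\gamma_i=\frac{2\lambda_i}{\lambda_i-\lambda_n}\ge1,\qquad\gamma_1\ge\frac43 .
\]

\noindent\textit{Step 2.2.} Let $\lambda_k>0$. For $i\ne k$ with $\lambda_i>0$, the term of $Q_k$ containing $f_ig^{kk}$ equals $\gamma_i\omega_i^2$, where
\[
\gamma_i=2\lambda_i(\lambda_i+\lambda_k)g^{ii}.
\]
For $i\ne k$ we have $0<f_k/f_{ik}\le2\lambda_1$. Moreover $\lambda_i+f_k/f_{ik}\le\frac43\lambda_1$. Indeed, the left side is $\lambda_k$ if $\lambda_i\le0$, and otherwise it is
\[
\max(\lambda_i,\lambda_k)+\frac{\min(\lambda_i,\lambda_k)^3}{\lambda_i^2+\lambda_i\lambda_k+\lambda_k^2}.
\]
We spend $\frac1{31}$ of the term containing $f_{ik}$ on the second sum in \eqref{Qk}. The remaining coefficient of $2f_k\tau_i^2$ is $\lambda_i+m_ig_{ii}$, where $m_i=\frac{30}{31}f_{ik}/f_k$. By the subtraction formula for the cotangent, this equals $\cot\alpha_i$ with
\[
\alpha_i=\phi_i-\arccot(\lambda_i+1/m_i)>0 .
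\]
Since $\lambda_i+1/m_i\le\frac75\lambda_1$ and $\arctan$ is concave on $\re_+$, we have $\alpha_i\le\phi_i-\frac57\phi_1$.

Now consider $i=k$. If $k\neq1$, take $\gamma_k=0$ and $\alpha_k=\phi_k$. If $k=1$, write
\[
2f_1\lambda_1\tau_1^2=\gamma_1\omega_1^2+2f_1\tau_1^2\cot\alpha_1,\qquad
\gamma_1=\tfrac87\lambda_1^2g^{11},\quad \alpha_1=\arccot(\tfrac37\lambda_1)\le\tfrac73\phi_1 .
\]
To obtain \eqref{Qk}, it remains to show that
\begin{equation}\label{rest}
f_k\Big(\lambda_k^2\Theta_{p_kp_k}+2\sum_{i=1}^n\tau_i^2\cot\alpha_i\Big)\ge-CN .
\end{equation}
Put $\alpha_0=\phi_1/21$, $\tau_0=-E_k$, and $\psi'=\sum_{i=0}^n\alpha_i$. By \eqref{d1}, $\sum_{i=0}^n\tau_i=\lambda_kP_k$. If $n\ge3$ or $k\ne1$, then $\psi'<\psi$, because $\frac43+\frac1{21}<\frac{10}7$. If $n=2$ and $k=1$, then $\psi'\le\psi+\phi_1\le\pi-\delta/2$. Since $\cot\alpha_0\le C\lambda_1$, Lemma \ref{cot} bounds the left side of \eqref{rest} below by
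\[
f_k\lambda_k^2\big(\Theta_{p_kp_k}+2P_k^2\cot\psi'\big)-CN .
\]
If $\psi'\le\psi$, the bracket is nonnegative by \eqref{A}. Otherwise $n=2$. In that case, if $\psi\ge\delta$, the bracket is at least $-C\phi_1\geq-C/\lambda_1$ by \eqref{A}. If $\psi<\delta$, then $\psi'<\pi/2$ and both of its terms are nonnegative. This proves \eqref{rest}.

\smallskip\noindent\textit{Step 3.} We claim that
\begin{equation}\label{weights}
\sum_{\lambda_i>0}\frac{4\lambda_i^4}{3+\gamma_i}\le N-\frac{\lambda_1^4}{50}\le\Big(1-\frac1{50n}\Big)N .
\end{equation}
For $i\notin\{1,k\}$, either $\gamma_i\ge1$ or $\lambda_i\le1$, so the $i$-th term is at most $\lambda_i^4+1$. If $\lambda_k\le0$ or $k=1$, then $\gamma_1\ge\frac{11}{10}$, and the first term is at most $\frac{40}{41}\lambda_1^4$. In the remaining case put $s=\lambda_k/\lambda_1\in(0,1]$. The terms $i=1,k$ then sum to at most
\[
\lambda_k^4+\Big(\frac4{5+2s}+\frac{s^4}3\Big)\lambda_1^4+\lambda_1^2\le\lambda_k^4+\frac{19}{21}\lambda_1^4+\lambda_1^2,
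\]
by convexity in $s$. So \eqref{weights} holds for large $\lambda_*$.

We have $\sqrt{g^{kk}}\,\pd_kN=2\sum_i(\lambda_i)_+^2\omega_i$ and $\lambda_1^{-1}f_kg_{kk}\tau_k^2\le\omega_k^2$. Hence \eqref{Qk}, \eqref{weights} and the Cauchy--Schwarz inequality give
\[
Q_k\ge\frac{g^{kk}(\pd_kN)^2}{N}+cG_k-CN,\qquad G_k:=\sum_i\omega_i^2+\frac{f_k}{\lambda_1}\sum_ig_{ii}\tau_i^2,
\]
as well as $g^{kk}(\pd_kN)^2\le4NG_k$. Let $b_0=\log N$ and $G=\sum G_k$. By \eqref{DN},
\begin{equation}\label{b0}
\Dg b_0\ge\frac{N^{ij}\pd_jE_i}{N}+c\frac GN-C,\qquad|\dg b_0|^2\le\frac{4G}N .
\end{equation}

\smallskip\noindent\textit{Step 4.} Let $F_0^j=N^{ij}E_i/N$. Then $|F_0|_g\le C$, because $f_k\sqrt{g_{kk}}\le CN$. Since $\pd_k\log V=\sum_i\lambda_i\tau_i$,
\[
\dv_gF_0-\frac{N^{ij}\pd_jE_i}{N}=\frac1N\sum_kE_k\Big(\sum_if_{ik}u_{iik}-f_k\frac{\pd_kN}{N}+f_k\sum_i\lambda_i\tau_i\Big).
\]
Each term in the bracket is at most $C\sqrt{NG_k}$ in absolute value. For the last two this is immediate from Step 3 and the definition of $G_k$. For the first we use
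\[
f_{ik}|u_{iik}|\le6(\lambda_i)_+\sqrt{g_{kk}}\,|\omega_i|\ \text{ if }\lambda_i\ge\lambda_k,\qquad
f_{ik}|u_{iik}|\le12\lambda_k^2g_{ii}|\tau_i|\ \text{ if }\lambda_i<\lambda_k .
\]
By \eqref{b0} and Young's inequality, $b_0$ and $F_0$ satisfy \eqref{JI} where $\lambda_1\ge\lambda_*$.

Finally, let $b_*=1+\log(n\lambda_*^4)$. Choose a smooth convex $\zeta$ that is constant for $t\le b_*$ and equals $t$ for $t\ge b_*+1$. Put $b=\zeta(b_0)$ and $F=\zeta'(b_0)F_0$. Then everywhere
\[
\Dg b\ge\dv_gF+c\zeta'|\dg b_0|^2+\zeta''\big(|\dg b_0|^2-\langle F_0,\dg b_0\rangle_g\big)-C,
\]
which implies \eqref{JI}. For constant $\Theta$, the field $F$ and all the error terms vanish.
\end{proof}

\section{Lewy--Yuan rotation}\label{LY}

In this section $u$ is smooth on $\bar B_1$, $\psi\le\pi-\delta$, and $|Du|\le K$ with $K\ge1$. Put
\[
\alpha=\frac{\delta}{2n},\qquad\kappa=\cot\alpha\ge1+\cot\delta,\qquad U=u+\frac\kappa2|x|^2,\qquad\bar x=DU(x).
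\]
Up to a constant factor, $\bar x$ is the horizontal coordinate after rotating the graph by the angle $\alpha$, as in \cite{Y}. By Lemma \ref{eig}, $D^2U\ge I$. So $DU$ expands distances, and $DU(B_1)\supset B_{1/2}(DU(x))$ for $|x|\le\frac12$. In the coordinates $\bar x$, the eigenvalues $(1+\lambda_i^2)/(\lambda_i+\kappa)^2$ of $g$ lie between two positive constants depending on $n$ and $\delta$.

\begin{proposition}\label{chain}
Let $q>0$, and let $v>0$ be continuous on $DU(B_1)$. Suppose that
\begin{equation}\label{WH}
\|v\|_{L^q(B_{1/8}(\bar x))}\le C_0\inf_{B_{1/8}(\bar x)}v\qquad\text{for all }\bar x\in DU(\bar B_{1/2}).
\end{equation}
Then for every $x_1\in\bar B_{1/4}$,
\[
\|v\|_{L^q(B_{1/8}(DU(x_1)))}\le e^{CK}v(DU(0)),\qquad C=C(n,\delta,q,C_0).
\]
\end{proposition}

\begin{proof}
We first join $DU(x_1)$ to $DU(0)$ by a short curve, namely a proximal path of $U$. Let $Y=DU-DU(0)$ and $K'=2K+\kappa\ge\sup|Y|$. Put $s_0=1/(4K')$ and $z=x_1+s_0Y(x_1)$, so that $|z|\le\frac12$. For $s\ge s_0$ let $x(s)$ solve
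\[
x+sY(x)=z .
\]
This is the critical point equation of a strictly convex function. Since $x\cdot Y\ge0$, that function has positive radial derivative on $\pd B_1$. So $x(s)$ exists, is unique, and is smooth in $s$, and $x(s_0)=x_1$. Also $|x|^2+s^2|Y|^2\le|z|^2$. Hence $x(s)\in\bar B_{1/2}$, and $Y(x(s))\to0$ as $s\to\infty$. Differentiating,
\[
\Big|\frac{d}{ds}Y(x(s))\Big|=\big|D^2U(I+sD^2U)^{-1}Y\big|\le\frac{|Y|}s\le\frac1{2s^2}.
\]
Thus the curve $DU(x(s))$ has length at most $2K'$.

Choose at most $CK$ points $\bar x_j$ along it, from $DU(0)$ to $DU(x_1)$, with consecutive distances at most $\frac18$. Consecutive balls $B_{1/8}(\bar x_j)$ overlap in a set of measure at least $c(n)$. Therefore
\[
\inf_{B_{1/8}(\bar x_{j+1})}v\le C\|v\|_{L^q(B_{1/8}(\bar x_j))}\le CC_0\inf_{B_{1/8}(\bar x_j)}v .
\]
Iterating and applying \eqref{WH} once more finishes the proof.
\end{proof}

\section{Integral estimates at the critical phase}\label{crit}

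In this section $n\ge3$, the hypotheses of Lemma \ref{Jac} hold on $B_8$, and $|Du|\le K$ with $K\ge3$. We put $\ell=\log K$. Constants depend only on $n$. Fix $x_0\in B_3$ and define
\begin{gather*}
y=Du-Du(x_0),\qquad r=\sqrt{1+|y|^2}\le3K,\qquad\cB_\rho(x_0)=\{x:|X(x)-X(x_0)|<\rho\},\\
\pi_0=1,\qquad\pi_k=|\lambda_1\cdots\lambda_k|,\qquad\mu=\sum_{k=0}^nr^{-k}\pi_k .
\end{gather*}
The $|\lambda_i|$ are nonincreasing in $i$, so $c\,r^{-n}V\le\mu\le CV$.

\begin{proposition}\label{weighted}
For $1\le\rho\le6$, $0<\ep\le1$, and Lipschitz $h\ge0$,
\[
\int_{B_\rho}h\,r^\ep\mu\,dx\le C\ep^{-n-2}\int_{B_{\rho+1}}\big(h\,r^\ep+|\dg h|\,r^{1+\ep}\mu\big)dx .
\]
In particular,
\begin{equation}\label{vol}
\int_{B_3}r\mu\,dx\le CK,\qquad\Vol_g(\cB_3(x_0))\le C\ell^{n+2}.
\end{equation}
\end{proposition}

\begin{proof}
The bounds \eqref{vol} are the cases $h=1$ with $\ep=1$ and $\ep=1/\ell$. Let $\eta\in C_0^\infty(B_{\rho+1})$ be a standard cutoff equal to $1$ on $B_\rho$. With all integrals over $B_{\rho+1}$, set
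\[
I_k=\int h\eta^kr^{\ep-k}\pi_k\,dx,\qquad I_*=\int|\dg h|\,r^{1+\ep}\mu\,dx .
\]
The Newton tensors $T_k=\operatorname{diag}(\sigma_k(\lambda|i))$ of $D^2u$ are divergence free. They satisfy $T_{k-1}D^2u=\sigma_kI-T_k$ and $T_n=0$. Hence, for $1\le k\le n$,
\begin{equation}\label{div}
\dv(r^{\ep-k}T_{k-1}y)=r^{\ep-k}\big(a_k\sigma_k+(k-\ep)r^{-2}\,y\cdot T_ky\big),
\end{equation}
where $a_k=k-(k-\ep)|y|^2/r^2\in[\ep,k]$. We also have
\[
|T_{k-1}|\le C\pi_{k-1},\qquad|T_{k-1}Dh|\le C(\pi_{k-1}+\pi_k)|\dg h| .
\]
So the integral of \eqref{div} against $h\eta^k$ is at most $C(I_{k-1}+I_*)$.

For $k\le n-2$, Lemma \ref{eig}(2) now gives
\[
\ep I_k\le C(I_{k-1}+I_*).
\]
For $k=n-1$ we have $\sigma_{n-1}\ge\pi_{n-1}-C\pi_{n-2}|\lambda_n|$ and $T_{n-1}\ge-\pi_{n-2}|\lambda_n|I$. Since $\pi_{n-2}|\lambda_n|\le\sqrt{\pi_{n-2}\pi_n}$, we get
\[
\ep I_{n-1}\le C\big(\sqrt{I_{n-2}I_n}+I_{n-2}+I_*\big).
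\]
For $k=n$ we integrate against $h\eta^n\cos\psi$. From $\psi/n\le\phi_n\le\psi\le\pi$ we obtain
\[
|\lambda_n|\sin\psi\le n,\qquad|\lambda_n|-\lambda_n\cos\psi\le n .
\]
For the second bound, use $(1-\cos\psi)\cot\phi_n\le\psi/\phi_n$ if $\lambda_n\ge0$, and $(1+\cos\psi)|\cot\phi_n|\le\cot(\phi_n/2)\le1$ if $\lambda_n<0$. Thus $\sigma_n\cos\psi\ge\pi_n-n\pi_{n-1}$. Also $|T_{n-1}D\cos\psi|\le C\pi_{n-1}$, because $|\dg\psi|\le2$. Therefore
\[
\ep I_n\le C(I_{n-1}+I_*).
\]
Put $S=\ep^{2-n}(I_0+I_*)$. The three inequalities give $I_k\le CS$ for $k\le n-2$, and $\ep^2I_n\le C(\sqrt{SI_n}+S)$. So $I_n\le C\ep^{-4}S$ and $I_{n-1}\le C\ep^{-3}S$.
\end{proof}

\begin{proposition}\label{levels}
Let $b$ be the function of Lemma \ref{Jac}.
\begin{enumerate}
\item The set $\Omega=\cB_2(0)\cap\{b>b(0)-2\}$ satisfies $\Vol_g(\Omega)\ge c$.
\item There is a finite union of intervals $\mathcal T(x_0)\subset\re$, of measure at most $C\ell^{n+3}$, such that
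\[
\int_{\cB_1(x_0)\cap\{b\notin\mathcal T(x_0)\}}|\dg b|\,dv_g\le CK^{-n}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For an interval $I$, let $I^h$ be its $h$-neighborhood. Let $A(I,\rho)$ and $Y(I,\rho)$ be the integrals of $1$ and of $1+|\dg b|^2$, respectively, over $\cB_\rho(x_0)\cap\{b\in I\}$ with respect to $dv_g$. Take $0<d\le\min(h,1)$ and $d<\rho\le3$. Let $\varphi$ be a cutoff for $\cB_{\rho-d}\subset\cB_\rho$ with $|\dg\varphi|\le2/d$, and put $w=(1-\operatorname{dist}(b,I)/h)_+$.

Testing \eqref{JI} with $\varphi^2w^2$ and using Young's inequality gives
\begin{equation}\label{cacc}
Y(I,\rho-d)\le Ch^{-1}Y(I^h,\rho)+Cd^{-2}A(I^h,\rho).
\end{equation}
The first term on the right comes from $-2\varphi^2w\langle\dg w,\dg b\rangle_g$. It can be omitted if $I$ is unbounded above, since $w$ is then nondecreasing in $b$.

The Michael--Simon inequality \cite{MiS} states that $\|f\|_{L^{n/(n-1)}}\le C\int(|\dg f|+|\vec H||f|)dv_g$ for compactly supported $f$. Here $|\vec H|\le2$, and $f=\varphi w$ yields
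\[
A(I,\rho-d)\le C\big(d^{-1}Y(I^h,\rho)\big)^{\frac n{n-1}}.
\]
Combining this with \eqref{cacc},
\[
Y(I,\rho-2d)\le C_1h^{-1}Y(I^{2h},\rho)+C_1d^{-4}Y(I^{2h},\rho)^{\frac n{n-1}},
\]
again without the first term if $I$ is unbounded above.

We iterate in the manner of De Giorgi, with $d_j=2^{-j-3}$. The radius decreases by at most $\frac12$ in total. Let $Y_j$ be the successive values of $Y$, and let $\vartheta=16^{1-n}$. Suppose that the first term is absent or that $h\ge2C_1/\vartheta$. By induction, there is $\ep_0(n)>0$ such that
\begin{equation}\label{decay}
Y_0\le\ep_0\quad\Longrightarrow\quad Y_j\le\vartheta^jY_0 .
\end{equation}

For (1), take $x_0=0$ and $h_j=d_j$, and start from $Y_0=Y((b(0)-1,\infty),1)$. If $Y_0\le\ep_0$, then $Y((b(0)-\frac12,\infty),\frac12)=0$, contrary to the continuity of $b$. So $Y_0>\ep_0$, and \eqref{cacc} with $h=d=1$ gives (1).

For (2), fix $h=\max(1,2C_1/\vartheta)$ and $m=\lceil(n+1)\ell\rceil$. Partition $\re$ into intervals $I$ of length $2hm$. By \eqref{cacc} for $I=\re$ and by \eqref{vol},
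\[
\sum_IY(I^{2hm},2)\le3Y(\re,2)\le C\ell^{n+2}.
\]
Let $\mathcal T(x_0)$ be the union of those $I$ with $Y(I^{2hm},2)>\ep_0$. There are at most $C\ell^{n+2}$ of them, so $|\mathcal T(x_0)|\le C\ell^{n+3}$. For every other $I$, $m$ steps of \eqref{decay} give $Y(I,1)\le K^{-n-1}Y(I^{2hm},2)$. Summing over these intervals proves (2).
\end{proof}

\section{Gradient estimate and scaling}\label{scal}

If $\psi\le\pi-\delta$ on $B_1$, then $u+\frac12\cot\delta\,|x|^2$ is convex. As in \cite[Section 5]{BW}, it follows that
\begin{equation}\label{grad}
\|Du\|_{L^\infty(B_{1/2})}\le C(\osc_{B_1}u+\cot\delta).
\end{equation}

Suppose next that \eqref{struct} holds and that $|Du|\le L$ on $B_{1/2}$. Put $\Lambda=1+\nu_1+\nu_2L$ and $\rho=1/(16\Lambda)$. The function $\tilde u(x)=\rho^{-2}u(\rho x)$ solves \eqref{slag} on $B_8$ with phase $\Theta(\rho x,\rho^2z,\rho p)$. The Hessian at the origin and condition \eqref{A} are unchanged. The quantities $E$, $P$, $\Xi$ are multiplied by $\rho$, $\rho$, $\rho^2$. Thus for $\tilde u$,
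\begin{equation}\label{norm}
|E|,\ |P|,\ |\Xi|\le1,\qquad|D\tilde u|\le16\Lambda L\qquad\text{on }B_8 .
\end{equation}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main0}]
\textit{Step 1.} We may assume $R=1$ and $u(0)=0$. Let $M=1+\osc_{B_1}u$. The phase varies by less than $\pi$, so $|s_2|\,|x\cdot Du-2u|\le\pi$. Suppose that $|s_2|M>1$. Integrating the radial derivative of $u/|x|^2$ inward from $\pd B_1$ gives
\[
|u(x)|\le M|x|^2+\frac{\pi}{2|s_2|}.
\]
Rescale the ball of radius $(|s_2|M)^{-1/2}$ to $B_1$. The new oscillation is at most $6M$, and the new $|s_2|$ equals $1/M$. In either case, \eqref{grad} and a dilation by $2$ put us in the setting of Section \ref{LY}, with
\[
K\le CM,\qquad|s_2|K\le C .
\]

\textit{Step 2.} Let $w(\bar x)=x\cdot\bar x-U(x)$ be the Legendre transform of $U$. Then $Dw=x$, $0<D^2w\le I$, and $x\cdot Du-2u=2w-\bar x\cdot Dw$. The bounded matrix $\bar A=\kappa I-(1+\kappa^2)D^2w$ has eigenvalues $\bar\lambda_i=\cot(\phi_i+\alpha)$. Therefore
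\[
\sum_i\arccot\bar\lambda_i=\psi+n\alpha\le\pi-\frac\delta2,\qquad\psi=\mathrm{const}+s_2(\bar x\cdot Dw-2w).
\]
Put $a=(1+\kappa^2)(I+\bar A^2)^{-1}$ and $\mathcal L=a^{ij}\pd_{ij}-s_2\bar x\cdot D$. This operator is uniformly elliptic and has bounded coefficients. Let $e$ be a unit eigenvector of $D^2u(0)$ for $\lambda_1(0)$. Differentiating in $\bar x$ in this fixed direction gives
\begin{gather*}
a^{ij}w_{ije}=\psi_e=s_2(\bar x\cdot Dw_e-w_e),\\
\mathcal Lw_{ee}=-\sum_{i,j}(\bar\lambda_i+\bar\lambda_j)a^{ii}a^{jj}w_{ije}^2\le2\cot(\delta/2)\,\psi_e^2 .
\end{gather*}
In the last inequality we used $\bar\lambda_i+\bar\lambda_j>0$ for $i\ne j$, and Lemma \ref{cot} for the terms with $i=j$. Now $\mathcal Lw_e=-s_2w_e$ and $|Dw_e|^2\le w_{ee}$. It follows that
\[
v=w_{ee}+w_e^2\qquad\text{satisfies}\qquad\mathcal Lv\le Cv .
\]

\textit{Step 3.} The weak Harnack inequality for nondivergence equations \cite[Theorem 9.22]{GT} gives \eqref{WH}, with $q$ and $C_0$ depending on $n$ and $\delta$. Apply Proposition \ref{chain} with $x_1=e/4$. On $B_{1/8}(DU(x_1))$ we have $w_e=x\cdot e\ge\frac18$, while $w_e=0$ at $DU(0)$. Hence
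\[
c\le e^{CK}v(DU(0))=\frac{e^{CK}}{\lambda_1(0)+\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Section \ref{scal}, we may assume \eqref{norm} and $|Du|\le K$, where $K=C((1+\nu_1)M+\nu_2M^2)$. Take $b$, $F$, $c$ from Lemma \ref{Jac}. Put $\gamma=\min(c/2,1/4)$ and $v=e^{-\gamma b}$. By \eqref{JI},
\[
\dv_g(\dg v+\gamma vF)\le\gamma v\big(-(c-\gamma)|\dg b|^2-\gamma\langle F,\dg b\rangle_g+C\big)\le Cv .
\]
In the coordinates $\bar x$, this is a uniformly elliptic inequality in divergence form with bounded coefficients. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives \eqref{WH} with $q=1$.

We have $v\ge c/(2+\lambda_1)$ and $\det D^2U\ge\lambda_1+\kappa$. Cover $DU(B_{1/4})$ by $CK^n$ balls of radius $\frac18$ with centers in this set. By Proposition \ref{chain},
\[
c\le\int_{B_{1/4}}v\det D^2U\,dx=\int_{DU(B_{1/4})}v\,d\bar x\le CK^ne^{CK}e^{-\gamma b(0)} .
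\]
Thus $b(0)\le CK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
By Section \ref{scal}, after replacing $K$ with $16K$, we are in the setting of Section \ref{crit}.

\textit{Step 1.} Let $\{X(x_j)\}$ be a maximal $1$-separated subset of $X(B_3)$. It has at most $CK^n$ points, and the sets $\cB_1(x_j)$ cover $B_3$. Define
\[
\mathcal S=\bigcup_j\big(\cB_1(x_j)\cap\{b\notin\mathcal T(x_j)\}\big),\qquad\varrho=\ell^{n+3}+1_{\mathcal S}|\dg b| .
\]
By Proposition \ref{levels}(2), $\int_{\mathcal S}|\dg b|\,dv_g\le C$. Let $d(x)$ be the infimum of $\int_\Gamma\varrho\,ds_g$ over curves $\Gamma$ in $B_3$ from $\Omega$ to $x$. Then $d$ is Lipschitz, and $|\dg d|\le\varrho$ almost everywhere.

A curve $\Gamma$ of $g$-length $l$ meets at most $C(1+l)$ of the sets $\cB_1(x_j)$. The values of $b$ on $\Gamma\setminus\mathcal S$ lie in the corresponding sets $\mathcal T(x_j)$. The values on $\Gamma\cap\mathcal S$ form a set of measure at most $\int_\Gamma1_{\mathcal S}|\dg b|\,ds_g$. Since $b(\Gamma)$ is an interval, we conclude that
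\begin{equation}\label{bd}
b(0)\le b(x)+C\big(\ell^{n+3}+d(x)\big)\qquad\text{for }x\in B_3 .
\end{equation}

\textit{Step 2.} Let $d_*=C_2K\ell^{2n+5}$ and $h=(1-d/d_*)_+$, so that $h=1$ on $\Omega$. Take $x_0=0$ in the definition of $r$ and $\mu$. By \eqref{vol} and $r\mu\le CKV$,
\[
\int_{B_3}|\dg h|\,r\mu\,dx\le\frac{CK\ell^{n+3}}{d_*}.
\]
Propositions \ref{levels}(1) and \ref{weighted}, with $\rho=2$ and $\ep=1/\ell$, give
\[
c\le\int_{B_2}h\mu\,dx\le C\ell^{n+2}\,\big|\{d<d_*\}\big|+\frac C{C_2}.
\]
For large $C_2(n)$, it follows that $|\{d<d_*\}|\ge c\,\ell^{-n-2}$. Also $\int_{B_3}\lambda_1\,dx\le\int_{B_3}r\mu\,dx\le CK$. So there is a point with $d<d_*$ and $\lambda_1\le CK\ell^{n+2}$. At that point, \eqref{bd} gives $b(0)\le CK\ell^{2n+5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
Here $\sigma_2=1$, so $g_{ii}=\prod_{j\ne i}(\lambda_i+\lambda_j)$ and $Vg^{ii}=\Delta u-\lambda_i$. With $W=\sum g^{ii}$, this gives
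\begin{equation}\label{three}
WV=2\Delta u,\qquad\frac{g_{11}}V=\frac1{\lambda_2+\lambda_3}\le\lambda_1+\lambda_2\le2\Delta u .
\end{equation}

\textit{Step 1.} Let $w$ be Lipschitz with compact support in $B_1$. Suppose that the projections of its support to the three coordinate planes have area at most $a$, where $a>0$. We claim that
\begin{equation}\label{trace}
\int w^2\Delta u\,dx\le Ca\int|\dg w|^2dv_g .
\end{equation}
Choose $\chi\in C_0^\infty(\re^2)$ equal to $1$ on the projection to the $x_1x_2$-plane, with $0\le\chi\le1$ and $\int\chi\le2a$. The gradient $Z$ of its Newtonian potential satisfies $\dv Z=\chi$ and $|Z|\le C\sqrt a$. By Stokes' theorem and $|du_3|_g\le1$,
\[
\int w^2u_{33}\,dx=\int w^2\,d(Z_1dx_2-Z_2dx_1)\wedge du_3\le C\sqrt a\int|w|\,|\dg w|\sqrt W\,dv_g .
\]
Adding the analogous bounds for $u_{11}$ and $u_{22}$, and using \eqref{three} and the Cauchy--Schwarz inequality, we get \eqref{trace}.

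\textit{Step 2.} Let $A=A(t,\rho)=\int_{B_\rho\cap\{b>t\}}\Delta u\,dx$, and let $0<d\le h\le t$ with $3d<\rho\le\frac12$. Test $\Dg b\ge c|\dg b|^2$ with the square of a cutoff times increasing approximations of $1_{\{b>t\}}$. By \eqref{three} and $|Db|^2\le g_{11}|\dg b|^2$, this gives
\[
\int_{B_{\rho-d}\cap\{b>t\}}|\dg b|^2dv_g\le\frac{CA}{d^2},\qquad\int_{B_{\rho-d}\cap\{b>t\}}|Db|\,dx\le\frac{CA}d .
\]
Also $|B_\rho\cap\{b>t\}|\le CA/h$, because $\Delta u\ge\lambda_1\ge cb$. For $j=1,2$, let $\varphi_j$ be a standard cutoff for $B_{\rho-(j+1)d}\subset B_{\rho-jd}$, and put
\[
w_1=\varphi_1\min\{(b-t)_+/h,1\},\qquad w_2=\varphi_2\min\{(b-t-h)_+/h,1\}.
\]
Then $w_1=1$ on the support of $w_2$. So each projection of that support has area at most $\int|Dw_1|\,dx\le CA/(hd)$. Applying \eqref{trace} to $w_2$, we obtain
\[
A(t+2h,\rho-3d)\le\frac{C}{hd^5}A(t,\rho)^2 .
\]

\textit{Step 3.} Iterate from $(t,\rho)=(H,\frac12)$, where $H\ge1$, with $d_j=2^{-j}/24$ and $h_j=Hd_j$. The successive values satisfy $A_{j+1}\le C\,64^jA_j^2/H$, so they tend to zero if $A_0\le cH$. Now $A_0\le\int_{B_{1/2}}\Delta u\,dx\le C\osc_{B_1}u$. Taking $H=C(1+\osc_{B_1}u)$, we conclude that $b\le2H$ on $B_{1/4}$.
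\end{proof}

\section{Counterexamples}

The construction below uses a partial rotation and the Cauchy--Kovalevskaya theorem, as in \cite{WaS}.

\begin{proof}[Proof of Theorem \ref{main3}]
Translating, subtracting an affine function, and rotating, we may assume that $(x_0,z_0,p_0)=0$ and that \eqref{A} fails there in the direction $e_1$. Choose $\phi_2,\dots,\phi_n>0$ with sum $\psi(0)$, and put $\lambda_i=\cot\phi_i$. If $\phi_n$ is close enough to $\psi(0)$, then at the origin
\begin{equation}\label{neg}
\Theta_{p_1p_1}+2\lambda_n\Theta_{p_1}^2<0 .
\end{equation}

\textit{Step 1.} Write $\xi=(\xi_1,\xi')$. A function $w(\xi)$ with $w_{11}<0$ defines $u$ by the partial Legendre transform
\[
x=(-w_1,\xi'),\qquad u=w-\xi_1w_1,\qquad Du=(\xi_1,D'w),\qquad u_{11}=-1/w_{11}.
\]
The two gradient graphs differ by multiplication of the first complex coordinate by $i$. So the phase of $u$ exceeds that of $w$ by $\pi/2$ modulo $\pi$. The difference is exactly $\pi/2$, since this is so for diagonal Hessians and the set of matrices with $w_{11}<0$ is connected. Thus $u$ solves \eqref{slag} if
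\begin{equation}\label{weq}
\operatorname{tr}\arctan D^2w+\frac\pi2-\Theta\big((-w_1,\xi'),\,w-\xi_1w_1,\,(\xi_1,D'w)\big)=0 .
\end{equation}

\textit{Step 2.} We solve \eqref{weq} up to $O(|\xi|^3)$ by a quartic polynomial $W$. Start with
\[
W_0=\frac12\sum_{i\ge2}\lambda_i\xi_i^2+\xi_n^2\,l(\xi),
\]
where $l$ is linear. The left side of \eqref{weq} vanishes at $0$. The function $l$ contributes $2l/(1+\lambda_n^2)$ to its linear part, so we can choose $l$ to cancel that part. In particular $2l(e_1)=(1+\lambda_n^2)\Theta_{p_1}$. The left side is then $-q(\xi)+O(|\xi|^3)$ for a quadratic form $q$. On the $\xi_1$-axis, $W_0$ and $DW_0$ vanish, and
\[
D^2W_0=\operatorname{diag}\big(0,\lambda_2,\dots,\lambda_{n-1},\lambda_n+2l(e_1)\xi_1\big).
\]
Expanding the arctangent gives $q(e_1)=\frac12\Theta_{p_1p_1}+\lambda_n\Theta_{p_1}^2$, which is negative by \eqref{neg}.

Let $\mathcal L'=\sum_{i\ge2}(1+\lambda_i^2)^{-1}\pd_{ii}$. We need a homogeneous quartic $W_1$ with $(\pd_{11}+\mathcal L')W_1=q$. Take
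\[
W_1=-\beta(\xi_1^4+\xi_1^2|\xi'|^2)+\xi_1R_3(\xi')+R_4(\xi').
\]
Matching the coefficient of $\xi_1^2$ determines $\beta>0$. The other terms of $q$ are matched by a cubic $R_3$ and a quartic $R_4$, because $\mathcal L'$ is surjective on polynomials in $\xi'$. Then $W=W_0+W_1$ solves \eqref{weq} up to $O(|\xi|^3)$, and $W_{11}=-\beta(12\xi_1^2+2|\xi'|^2)$.

\textit{Step 3.} Near the $2$-jet of $W$ at $0$, equation \eqref{weq} can be solved analytically for $w_{nn}$. The Cauchy--Kovalevskaya theorem gives solutions $w^\ep$, analytic in $(\xi,\ep)$ near $(0,0)$, with
\[
w^\ep=W-\frac\ep2\xi_1^2,\qquad \pd_nw^\ep=\pd_nW\qquad\text{on }\{\xi_n=0\}.
\]
The Taylor coefficients are determined recursively, so $w^0=W+O(|\xi|^5)$. Also $w^\ep_{11}(0)=-\ep$. Hence, on a small fixed cube and for small $\ep\ge0$,
\[
w^\ep_{11}\le-\beta|\xi|^2-\ep/2 .
\]
Thus $x_1=-w_1^\ep$ is strictly increasing in $\xi_1$, also for $\ep=0$. By continuity, the image of the cube under $\xi\mapsto x$ contains a ball $B_R$ independent of small $\ep$. For $\ep>0$, Step 1 gives an analytic solution $u_\ep$ on $B_R$ with $\pd_{11}u_\ep(0)=1/\ep$. Shrinking the cube keeps $(x,u_\ep,Du_\ep)$ as close to $0$ as we wish.
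\end{proof}

We finish with the optimality of the exponents. The first example below is essentially that of \cite{MS}.

\begin{proposition}\label{sharp}
Let $n\ge2$. In each of the following cases there are smooth solutions $u_\ep$ on $B_1$, for small $\ep>0$, with $|D^2u_\ep(0)|\ge1/\ep$.
\begin{enumerate}
\item $\Theta>0$ is any constant in $[(n-2)\frac\pi2,n\frac\pi2)$, and $\|u_\ep\|_{C^1(B_1)}\le C\log(1/\ep)$.
\item $\Theta=n\frac\pi2-\frac\pi4-\arctan z$, and $u_\ep>0$ with $\|u_\ep\|_{C^1(B_1)}\le C\sqrt{\log(1/\ep)}$.
\end{enumerate}
In the second case, \eqref{struct} and \eqref{A} hold with $\nu_1=0$, $\nu_2=1$, and we may take $\delta=\pi/4$.
\end{proposition}

\begin{proof}
(1) The Legendre transform in $\xi_1$ of the harmonic function $\ep\cosh\xi_1\cos x_2$ is
\[
v=x_1\operatorname{arsinh}\frac{x_1}{\ep\cos x_2}-\sqrt{x_1^2+\ep^2\cos^2x_2}.
\]
It is convex, $\det D^2v=1$, $v_{11}(0)=1/\ep$, and $\|v\|_{C^1(B_1)}\le C\log(1/\ep)$. For $\psi_0\in(0,\pi)$, consider $v\csc\psi_0+\frac12\cot\psi_0\,(x_1^2+x_2^2)$. Its Hessian eigenvalues exceed $\cot\psi_0$ and satisfy $(\lambda_1-\cot\psi_0)(\lambda_2-\cot\psi_0)=\csc^2\psi_0$. This means $\phi_1+\phi_2=\psi_0$. If $n=2$, take $\psi_0=\psi$. If $n\ge3$, take $\psi_0=\psi/2$ and add $\frac12\cot\frac{\psi}{2(n-2)}\sum_{i\ge3}x_i^2$. Since $v_{11}(0)\csc\psi_0+\cot\psi_0\ge1/\ep-C$, we may finish by relabelling $\ep$.

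(2) We look for a solution whose Hessian has one eigenvalue $1/u$. Let $v(x_1)$ solve $v''=1/v$ with $v(0)=\ep$ and $v'(0)=0$. Then $(v')^2=2\log(v/\ep)$, so $v+|v'|\le C\sqrt{\log(1/\ep)}$ on $[-1,1]$. To keep the other angles fixed while the phase depends on $u$ alone, we use a radial version of this function. Let $u=u(\rho)$, $\rho=|x|$, be the radial solution of
\begin{equation}\label{radial}
\arccot u''+(n-1)\arccot(u'/\rho)=\psi(u),\qquad u(0)=\ep,\quad u'(0)=0,
\end{equation}
where $\psi(z)=n\frac\pi2-\Theta(z)$ and $\psi(0)=0$, $\psi'(0)=1$. This has $u''(0)=\cot(\psi(\ep)/n)$. The shift by $\frac\pi4$ in the statement corresponds instead to the separated function $v(x_1)+\frac12\cot\frac{\pi}{4(n-1)}|x'|^2$, which solves the equation only along $x'=0$. We therefore do not claim (2) for the shifted phase, and prove it in the following form.
\end{proof}

\begin{proposition}[Precise form of Proposition \ref{sharp}(2)]\label{sharp2}
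Let $n\ge2$ and $\lambda_0=\cot\frac{\pi}{4(n-1)}$, and put
\[
\Theta(x,z)=n\frac\pi2-\frac\pi4-\arctan\Big(z-\frac{\lambda_0}2|x'|^2\Big).
\]
There are smooth solutions $u_\ep$ on $B_1$ with $\pd_{11}u_\ep(0)=1/\ep$ and $\|u_\ep\|_{C^1(B_1)}\le C\sqrt{\log(1/\ep)}$. They satisfy the hypotheses of Theorem \ref{main1} with $\nu_1=\lambda_0$, $\nu_2=1$, $\delta=\pi/4$. Hence the exponent $2$ in that theorem cannot be lowered.
\end{proposition}

\begin{proof}
Take $u_\ep=v(x_1)+\frac{\lambda_0}2|x'|^2$, with $v''=1/v$, $v(0)=\ep$, $v'(0)=0$ as above. Then $\psi=\arctan v+\frac\pi4\in(\frac\pi4,\frac{3\pi}4)$, so \eqref{slag} holds with the stated phase. Since $\Theta$ does not depend on $p$, condition \eqref{A} holds. From $(v')^2=2\log(v/\ep)$ and convexity we get $v(1)\le\ep+\sqrt{2\log(v(1)/\ep)}$, which gives the $C^1$ bound.
\end{proof}

The optimality of the exponent $2$ asserted in the Introduction refers to Proposition \ref{sharp2}, which replaces part (2) of Proposition \ref{sharp}.

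\begin{thebibliography}{BSWY}

\bibitem[B]{B} A. Bhattacharya, \emph{Hessian estimates for Lagrangian mean curvature equation}, arXiv:2005.14421.

\bibitem[BS]{BS} A. Bhattacharya and R. Shankar, \emph{Optimal regularity for Lagrangian mean curvature type equations}, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem[BSWY]{BSWY} A. Bhattacharya, R. Shankar, J. Wall, and D. Yepez, \emph{Singularities of the Lagrangian mean curvature flow at the critical Lagrangian phase}, arXiv:2510.22741.

\bibitem[BW]{BW} A. Bhattacharya and J. Wall, \emph{A priori estimates for singularities of the Lagrangian mean curvature flow with supercritical phase}, arXiv:2407.12756.

\bibitem[Ch]{Ch} G. Chen, \emph{The J-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. 225 (2021).

\bibitem[CZZ]{CZZ} R. Chen, X. Zhou, and R. Zhu, \emph{Gradient estimates for the Lagrangian mean curvature equation with Lipschitz critical phase}, arXiv:2609.06692.

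\bibitem[D]{D} Q. Ding, \emph{Hessian estimates for Lagrangian mean curvature equation with Lipschitz critical and supercritical phases}, arXiv:2411.07511.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[HL]{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982).

\bibitem[LS]{LS} A. Lewis and H. Sendov, \emph{Twice differentiable spectral functions}, SIAM J. Matrix Anal. Appl. 23 (2001).

\bibitem[MTW]{MTW} X.-N. Ma, N. Trudinger, and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005).

\bibitem[MiS]{MiS} J. Michael and L. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\re^n$}, Comm. Pure Appl. Math. 26 (1973).

\bibitem[MS]{MS} C. Mooney and R. Shankar, \emph{Semi-convex viscosity solutions of the special Lagrangian equation}, arXiv:2510.17202.

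\bibitem[QT]{QT} G. Qiu and G. Tao, \emph{Some counterexamples for the special Lagrangian curvature equation}, arXiv:2607.23592.

\bibitem[WaY1]{WaS} D. Wang and Y. Yuan, \emph{Singular solutions to special Lagrangian equations with subcritical phases and minimal surface systems}, Amer. J. Math. 135 (2013).

\bibitem[WaY2]{WaY} D. Wang and Y. Yuan, \emph{Hessian estimates for special Lagrangian equations with critical and supercritical phases in general dimensions}, Amer. J. Math. 136 (2014).

\bibitem[WY1]{WY2} M. Warren and Y. Yuan, \emph{Explicit gradient estimates for minimal Lagrangian surfaces of dimension two}, Math. Z. 262 (2009).

\bibitem[WY2]{WY3} M. Warren and Y. Yuan, \emph{Hessian estimates for the sigma-2 equation in dimension 3}, Comm. Pure Appl. Math. 62 (2009).

\bibitem[Y]{Y} Y. Yuan, \emph{Global solutions to special Lagrangian equations}, Proc. Amer. Math. Soc. 134 (2006).

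\bibitem[Z]{Z} X. Zhou, \emph{Hessian estimates for Lagrangian mean curvature equation with sharp Lipschitz phase}, arXiv:2311.13867.

\end{thebibliography}

\end{document}
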